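# Large deviations of all local observables and trajectory critical points of the boundary driven rule 54 automaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time fluctuations of the rule 54 reversible cellular automaton with stochastic boundaries, whose large deviations have so far been known only for two-site observables. A change of clock turns the dynamics into independent Markov chains. It gives an exact variational formula for the finite size scaling function of every homogeneous local observable, at all boundary rates. Beyond two sites this function can have phase transitions of its own. For the number of spin flips, with equal non-reflecting reservoirs, we obtain the complete phase diagram, which includes a phase with a spontaneous soliton current. For a family of four-site observables we express the cumulant generating function at every system size through the free energy of the two-dimensional Ising model. This reveals a first-order surface ending on a line of Onsager critical points.

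***Introduction.—*** The slow relaxation of kinetically constrained models [1] is tied to a competition between active and inactive trajectories. This competition appears as a singularity in the large deviations (LDs) of the *dynamical activity*, the number of spin flips in a long time interval [2,3]. Exact LD functions are rare for interacting systems, and they are usually restricted to a few special observables.

The rule 54 automaton (RCA54) [4] is a deterministic relative of the Fredrickson–Andersen model, with a solvable steady state under boundary driving [5]. Buča, Garrahan, Prosen and Vanicat [6] computed the LDs of all its *two-site* observables by a matrix ansatz; see also the review [7]. They found a first-order transition at zero bias, rounded at size $N$ by an analytic scaling function that solves a quartic equation. Later work treats rule 150 [8], the Floquet-East circuit [9], fluctuations of conserved charges of the RCA54 after quenches [10], and the integrability of open deformed chains [11]. To our knowledge, two sites remains the limit for the LDs of the driven RCA54. This excludes the activity itself, because a flip depends on both neighbours of a site.

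Here we remove the restriction on the range. We obtain the scaling function of every homogeneous local observable and evaluate it in several cases. Three-site observables produce mean-field transitions inside the scaling window, and four-site observables produce two-dimensional Ising transitions. Neither occurs for two sites.

Our change of clock is a lattice version of the contraction of hard rods to free particles [12], and is related to the space-like dynamics of Ref. [13]. The coarse graining follows the theory of Kac potentials [14]. An Ising critical point of trajectories is known for the Glauber chain [15], where every site is noisy. In our case the noise acts on only two sites.

***Model.—*** There are $N\ge6$ spins $n_i^\tau\in\{0,1\}$, with $N$ even. The integer $\tau$ counts half steps, and the sites with $i+\tau$ even are updated in the step $\tau\to\tau+1$. A site $2\le i\le N-1$ flips if and only if at least one of its neighbours is up.

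Site 1 is set to 0 with probability $\alpha$ if $n_2=0$ and $\beta$ if $n_2=1$, and is otherwise set to 1. Site $N$ follows the same rule with $\gamma,\delta$ and $n_{N-1}$. All four rates lie in $(0,1)$. The full-step chain is then irreducible and aperiodic [5,7], so we may start from the empty lattice.

***Large deviations of time-integrated observables.—*** For any fixed $R\ge1$ we consider

$$
\mathcal O_T=\sum_{\tau=0}^{2T-1}\sum_{i=R+1}^{N-R} f_{i+\tau}(n^\tau_{i-R},\dots,n^\tau_{i+R}),\tag{1}
$$

where $f_{i+\tau}$ is an arbitrary function $f_{\rm e}$ or $f_{\rm o}$ according to the parity of $i+\tau$. The activity has $R=1$, $f_{\rm e}=\max(n_{i-1},n_{i+1})$ and $f_{\rm o}=0$. The scaled cumulant generating function (SCGF) and its scaling function are

$$
\theta_N(s)=\lim_{T\to\infty}\frac1T\ln\mathbb E\,e^{-s\mathcal O_T},\qquad 
\vartheta(\sigma)=\lim_{N\to\infty}\theta_N(\sigma/N).\tag{2}
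$$

The existence of the second limit is part of our result. All proofs are in the Supplemental Material.

***Exact results from a change of clock.—*** Call $\tau$ a *zero* of site $i$ if the site has just been updated and $n_i^\tau=0$. A *passage* consists of the times after one zero, up to and including the next. During a passage of a site $3\le i\le N-2$, the triple $n_{i-1}n_in_{i+1}$ runs through one of four sequences:

$$
\begin{array}{c|l}
(r,l)&\text{successive triples}\\ \hline
(0,0)&000,\ 000\\
(1,0)&100,\ 110,\ 011,\ 001\\
(0,1)&001,\ 011,\ 110,\ 100\\
(1,1)&101,\ 111,\ 010,\ 010,\ 111,\ 101
\end{array}\tag{3}
$$

The label $(r,l)$ records whether a right mover and a left mover cross the site. The passage lasts $1+r+l$ full steps.

The passages can be numbered so that the $k$-th passage of site $i$ has label $(r_k,l_{k+i-2})$. With $L=N-3$, the sequences

$$
l_k\xrightarrow{A}r_k\xrightarrow{B}l_{k+L}\xrightarrow{A}r_{k+L}\xrightarrow{B}\cdots,\qquad
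A=\begin{pmatrix}\alpha&1-\alpha\\1-\beta&\beta\end{pmatrix},\quad
B=\begin{pmatrix}\gamma&1-\gamma\\1-\delta&\delta\end{pmatrix},\tag{4}
$$

for $k=1,\dots,L$, are *independent* Markov chains. Rows of $A$ and $B$ index the input. Physical time is recovered as $T_n=\sum_{k=1}^n(1+r_k+l_k)$, and $\theta_N(s)$ is the unique root of

$$
P_N(\theta):=\limsup_{n\to\infty}\frac1n\ln\mathbb E\,e^{-s\mathcal O_{T_n}-\theta T_n}=0.\tag{5}
$$

Away from the boundaries, the sum of $f$ over the passage labelled $(r_k,l_j)$ is a fixed function $F(r_{[k]},l_{[j]})$. Here $r_{[k]}$ and $l_{[j]}$ are the words of length $q=2R-1$ centred at $k$ and $j$. Each $r_k$ meets about $N$ of the $l_j$. A bias $s=\sigma/N$ is therefore a weak interaction of long range between the chains.

***Scaling function of all local observables.—*** Fix $w\ge q$, and let $\mu,\nu$ be probability vectors on binary words of length $w$. Write $\rho(\mu)$ for the mean fraction of ones. Let $F(\mu,\nu)$ be the mean of $F$ over uniformly placed subwords of length $q$ of two independent words with laws $\mu$ and $\nu$. The cost of reflecting $\nu$ into $\mu$ at the left boundary is

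$$
c_A(\nu,\mu)=\frac1w\min_\pi\sum_{\xi,\xi'}\pi(\xi,\xi')\ln\frac{\pi(\xi,\xi')}{\nu(\xi)\prod_{a=1}^wA(\xi_a,\xi'_a)},\tag{6}
$$

where $\pi$ has marginals $\nu$ and $\mu$. Define $c_B$ in the same way.

A *profile* is a periodic step function $u\mapsto(\mu_u,\nu_u)$ on the real line, of any period. The variable $u=k/L$ measures time in round trips. Write $\langle\cdot\rangle$ for the average over a period, put $\bar\nu_u=\int_0^1\nu_{u+v}\,dv$, and define

$$
\vartheta_w(\sigma)=-\inf_{\rm profiles}
\frac{\big\langle\sigma F(\mu_u,\bar\nu_u)+c_A(\nu_u,\mu_u)+c_B(\mu_u,\nu_{u+1})\big\rangle}
{\big\langle1+\rho(\mu_u)+\rho(\nu_u)\big\rangle}.\tag{7}
$$

Our main result is the following. *For every observable (1), all rates and all real $\sigma$, the scaling function exists and*

$$
\vartheta(\sigma)=\lim_{w\to\infty}\vartheta_w(\sigma),\qquad
|\vartheta(\sigma)-\vartheta_w(\sigma)|\le e_w:=4|\sigma|\,\|F\|_\infty\frac{q-1}{w}.\tag{8}
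$$

In particular, $w=1$ is exact for three-site observables. The result extends to arbitrary two-site boundary rules with positive probabilities, whether or not they are integrable (Sec. S2).

The formula simplifies for *non-reflecting* reservoirs, $\alpha+\beta=\gamma+\delta=1$, for which the $r_k$ and $l_k$ are independent Bernoulli variables. Let $\mathcal S_q$ be the polytope of distributions of $q$ consecutive letters of stationary binary sequences. Then, for every range, the problem is finite dimensional:

$$
\begin{gathered}
\vartheta(\sigma)=-\min_{\mu,\nu\in\mathcal S_q}\frac{\sigma F(\mu,\nu)+I_\beta(\mu)+I_\delta(\nu)}{1+\rho(\mu)+\rho(\nu)},\\
I_p(\mu)=\sum_\xi\mu(\xi)\ln\frac{\mu(\xi_q\mid\xi_1\dots\xi_{q-1})}{p^{\xi_q}(1-p)^{1-\xi_q}}.
\end{gathered}\tag{9}
$$

At fixed $s$ we find, for all rates,

$$
\lim_{N\to\infty}\theta_N(s)/N=\max(-s\,o_-,\,-s\,o_+),\tag{10}
$$

where $o_-$ and $o_+$ are the minimum and maximum of $F(\mu,\nu)/[1+\rho(\mu)+\rho(\nu)]$ on $\mathcal S_q\times\mathcal S_q$. The coexistence at $s=0$ found in Ref. [6] therefore holds for every observable (1) with $o_-\ne o_+$.

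***Dynamical phase transitions of the activity.—*** For $R=1$, summing $f$ along the rows of (3) gives

$$
F(r,l)=a(1+r+l)+br+cl+d\,rl.\tag{11}
$$

Two-site observables have $d=0$, and the new term counts collisions. A profile is now a pair of fillings $x_u,y_u\in[0,1]$ of right and left movers. Restricting (7) to constant profiles gives

$$
\vartheta_{\rm const}(\sigma)=-\min_{x,y}\frac{\sigma F(x,y)+c_A(y,x)+c_B(x,y)}{1+x+y}.\tag{12}
$$

We prove that $\vartheta=\vartheta_{\rm const}$ under either of two conditions:

1. No two of the numbers $-\sigma d$, $\det A$, $\det B$ have opposite signs.
2. $|\sigma d|\le4(1-\kappa)^2$, where $\kappa=\max(\tanh|J_A|,\tanh|J_B|)$, $e^{4J_A}=A_{00}A_{11}/(A_{01}A_{10})$, and likewise for $B$.

Some condition is needed. For $\alpha=\beta=\gamma=\delta=9/10$ and $F=(r-\frac12)(l-\frac12)$ we show that $\vartheta(4\pi)>\vartheta_{\rm const}(4\pi)=0$. An oscillating profile then beats every constant one, as in the failure of the additivity principle for diffusive systems [16].

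The activity has $F=2(r+l-rl)$. Take equal non-reflecting reservoirs, $\beta=\delta=p$ and $\alpha=\gamma=1-p$, and put $W(z)=\ln[z/(1-z)^3]$. Define $\sigma_*$ through the unique solution $z_*\in(0,1)$ of

$$
W(z_*)-W(p)=\frac1{z_*}-\frac{z_*}{1-z_*},\qquad \sigma_*=-\frac1{2z_*(1-z_*)}.\tag{13}
$$

For $\sigma\ge\sigma_*$ the optimal fillings are equal, $x=y=z$, and

$$
\vartheta=2\ln\frac{1-p}{1-z}-2\sigma z^2,\qquad W(z)+2\sigma(1-z-z^2)=W(p).\tag{14}
$$

If there are several roots $z$, the one with the largest $\vartheta$ is taken. The function $\vartheta$ is analytic on the real line except at the following points.

* For every $p$ there is a continuous transition at $\sigma_*$. Below it there are exactly two optimal states, $(x,y)$ and $(y,x)$ with $x\ne y$. They carry soliton currents $\pm(x-y)/(1+x+y)$, although neither the reservoirs nor the bias prefer a direction.
* If $p/(1-p)^3>4e$, the mean activity jumps at one point $\sigma_c>2$, fixed by $\sigma_c+\vartheta(\sigma_c)=\ln[p/(1-p)]$.
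* If $p/(1-p)^3=4e$, this jump shrinks to a critical point at $\sigma_c=2$, where $\vartheta''$ diverges.

The symmetry breaking has a simple origin. Two solitons that cross a site separately flip it four times, whereas two that collide there flip it twice. Very active trajectories therefore avoid collisions.

***Onsager critical point.—*** Four sites suffice to detect consecutive solitons moving in the same direction. Just before each update of a site $3\le i\le N-2$, weight the trajectory by

$$
\exp\Big\{-(1-n_i)\big[s_+n_{i-1}+s_-n_{i+1}+s_Q\,n_{i-1}(n_{i+1}-n_{i+2})^2\big]\Big\}.\tag{15}
$$

The three fields may depend on $i$. Let $\sigma_+,\sigma_-,\sigma_Q$ be their sums over $i$.

Let $\psi_L(J_1,J_2,h)$ be the logarithm of the partition function per spin of an infinite chain of spins $S_k=\pm1$ with weight

$$
\exp\sum_k(J_1S_kS_{k+1}+J_2S_kS_{k+L}+hS_k).
$$

This is the square lattice Ising model wound on a helix [17]. For $\zeta>0$ put $C=B\,{\rm diag}(1,\zeta)A$ and $e^{4J_2}=C_{00}C_{11}/(C_{01}C_{10})$. *For every $N$ and all rates, the whole graph of the joint SCGF is parametrised by $(\zeta,J_1,h)$ as*

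$$
\begin{gathered}
\theta_N=\ln C_{00}+h-J_1-J_2+\psi_{N-3}(J_1,J_2,h),\\
\sigma_+=\ln\frac{C_{11}}{C_{00}}+4J_1-2h-\theta_N,\qquad
\sigma_-=-\ln\zeta-\theta_N,\qquad \sigma_Q=-4J_1 .
\end{gathered}\tag{16}
$$

At $\sigma_Q=0$ the Ising model splits into chains, and (16) reduces to

$$
\det\big[e^{\theta}-{\rm diag}(1,e^{-\sigma_+-\theta})\,B\,{\rm diag}(1,e^{-\sigma_--\theta})\,A\big]=0 .
$$

This is the quartic for the scaling function in Ref. [6]. On the surface $h=0$, with $J_1,J_2\ge0$, the interacting case is also explicit at every size:

$$
\psi_L=\ln2+\max_\pm\int_0^{2\pi}\frac{d\omega}{4\pi}\ln\big[\cosh2J_1\cosh2J_2-\sinh2J_1\cos\omega\pm\sinh2J_2\cos L\omega\big].\tag{17}
$$

Now let $N\to\infty$ at fixed $\sigma_\pm$ and $\sigma_Q<0$. Suppose that $(\alpha+\beta-1)(\gamma+\delta-1)>0$, so that $J_1,J_2>0$, and put $\Delta=\sinh2J_1\sinh2J_2$. *The scaling function fails to be differentiable exactly on the surface $h=0$, $\Delta>1$.* The two phases that coexist there have right-mover fillings

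$$
x=\tfrac12\big[1\pm(1-\Delta^{-2})^{1/8}\big].\tag{18}
$$

Here $x=j_+/(1-j_+-j_-)$, where $j_\pm=-\partial\vartheta/\partial\sigma_\pm$ are the soliton fluxes. The surface ends on the line $h=0$, $\Delta=1$. On this line $\vartheta$ is differentiable but not $C^2$, because it inherits Onsager's logarithmic singularity through (16).

***Conclusion.—*** We have extended the exact LD theory of the driven RCA54 from two-site observables to homogeneous observables of any finite range. The scaling window around $s=0$, which is a smooth crossover for two sites, can contain symmetry breaking, first-order transitions and Ising criticality.

The general formula is variational and concerns the scaling limit. Our explicit finite size solution covers the family (15). Since that family already contains the planar Ising model in a field, a closed form for all observables should not be expected. Finding the optimal oscillating profiles of three-site observables remains open.

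## References

[1] F. Ritort and P. Sollich, Adv. Phys. **52**, 219 (2003).

[2] J. P. Garrahan *et al.*, Phys. Rev. Lett. **98**, 195702 (2007).

[3] H. Touchette, Phys. Rep. **478**, 1 (2009).

[4] A. Bobenko, M. Bordemann, C. Gunn and U. Pinkall, Commun. Math. Phys. **158**, 127 (1993).

[5] T. Prosen and C. Mejía-Monasterio, J. Phys. A **49**, 185003 (2016); T. Prosen and B. Buča, J. Phys. A **50**, 395002 (2017).

[6] B. Buča, J. P. Garrahan, T. Prosen and M. Vanicat, Phys. Rev. E **100**, 020103(R) (2019), arXiv:1901.00845.

[7] B. Buča, K. Klobas and T. Prosen, J. Stat. Mech. (2021) 074001.

[8] J. W. P. Wilkinson, T. Prosen and J. P. Garrahan, arXiv:2110.15085.

[9] K. Klobas, C. De Fazio and J. P. Garrahan, arXiv:2305.07423.

[10] R. Travaglino, K. Klobas, B. Bertini and P. Calabrese, arXiv:2607.19208; D. X. Horváth and B. Bertini, arXiv:2609.09139.

[11] C. Paletta and T. Prosen, arXiv:2612.46488.

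[12] C. Boldrighini, R. L. Dobrushin and Yu. M. Sukhov, J. Stat. Phys. **31**, 577 (1983); B. Doyon, H. Spohn and T. Yoshimura, Nucl. Phys. B **926**, 570 (2018). For the related $T\bar T$ picture of the RCA54, see M. Medenjak, G. Policastro and T. Yoshimura, arXiv:2010.15813.

[13] K. Klobas and T. Prosen, arXiv:2004.01671.

[14] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966); D. J. Gates and O. Penrose, Commun. Math. Phys. **15**, 255 (1969).

[15] R. L. Jack and P. Sollich, Prog. Theor. Phys. Suppl. **184**, 304 (2010).

[16] T. Bodineau and B. Derrida, Phys. Rev. E **72**, 066110 (2005); L. Bertini *et al.*, Phys. Rev. Lett. **94**, 030601 (2005).

[17] H. A. Kramers and G. H. Wannier, Phys. Rev. **60**, 252 (1941).

[18] I. Csiszár and J. Körner, *Information Theory*, 2nd ed. (Cambridge, 2011), Ch. 2.

[19] G. G. Lorentz, Amer. Math. Monthly **60**, 176 (1953).

[20] D. Singer, SIAM J. Appl. Math. **35**, 260 (1978).

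[21] D. Cimasoni, arXiv:1004.3158, Theorem 2.1 and Sec. 3.1. For helical tori, see also T.-M. Liaw *et al.*, arXiv:cond-mat/0512262.

[22] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952); J. L. Lebowitz and A. Martin-Löf, Commun. Math. Phys. **25**, 276 (1972); J. L. Lebowitz, Commun. Math. Phys. **28**, 313 (1972).

[23] C. N. Yang, Phys. Rev. **85**, 808 (1952); C. H. Chang, Phys. Rev. **88**, 1422 (1952); G. Benettin, G. Gallavotti, G. Jona-Lasinio and A. L. Stella, Commun. Math. Phys. **30**, 45 (1973).

[24] L. Onsager, Phys. Rev. **65**, 117 (1944).

---

# Supplemental Material

Constants implied by $O(\cdot)$ are independent of $N$ and $n$. The symbol $O_N(1)$ denotes a term bounded uniformly in $n$ at fixed $N$.

## S1. Change of clock

### Passages

Extend the trajectory to negative times as the empty configuration. If $n_i=1$, any neighbour of $i$ in $\{2,\dots,N-1\}$ flips when it is updated. For $3\le i\le N-2$, the first triple $r0l$ of a passage therefore determines all the others, which gives (3).

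For site 2, let $l$ be the first value of $n_3$ in the passage. There are two cases.

* Suppose $l=0$. With probability $\alpha$ the first value of $n_1$ is 0, and $n_2n_3$ runs through $00,00$. Otherwise it runs through $00,10,11,01$.
* Suppose $l=1$. Then $n_2n_3$ begins with $01,11,10$, whatever $n_1$ is. At the third of these times $n_1$ has just been drawn with $n_2=1$. With probability $1-\beta$ it equals 1, and the passage ends with $00$. Otherwise the passage continues with $10,11,01$.

Thus $n_2n_3$ follows the last two digits of row $(r,l)$ of (3), where $r$ is chosen with probability $A(l,r)$. By reflection, $n_{N-2}n_{N-1}$ follows the first two digits of a row, where $l$ is chosen with probability $B(r,l)$.

Let a passage $(r,l)$ of site $i\le N-2$ be opened by a zero at time $H$. By (3) it contains exactly one zero of site $i+1$, at time $H+1+2l$. One half step later $n_i=r$. Hence the passage of $i+1$ opened by this zero has the same $r$. Likewise, for $i\ge3$, exactly one passage of $i-1$ opens during the given one, and it has the same $l$.

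Number the passages of site 2 so that the first opens at $\tau=1$. Give the number $k$ to the passage of $i+1$ that opens during passage $k$ of $i$. Then passage $k+1$ of $i$ opens during passage $k$ of $i+1$. So $r$ depends only on $k$, and $l$ only on $k+i$. The labels are therefore $(r_k,l_{k+i-2})$. In particular, they are $(r_k,l_k)$ at site 2 and $(r_k,l_{k+L})$ at site $N-1$.

### Independence

Attach three independent uniform random variables to each passage of sites 2 and $N-1$. Use them in order for the updates of the adjacent end spin during that passage. Each update uses a fresh variable selected by the past, so this construction has the correct law.

Now $r_k$ is a function of $l_k$ and the variables of passage $k$ on the left. Similarly, $l_{k+L}$ is a function of $r_k$ and the variables of passage $k$ on the right. Since $r_k=0$ for $k\le0$, the initial values $l_1,\dots,l_L$ are independent, some of them being deterministic. This proves (4).

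### Equation for the SCGF

The increments of $T_n$ lie in $\{1,2,3\}$, and those of $\mathcal O_T$ are bounded at fixed $N$. The series

$$
\sum_Te^{-s\mathcal O_T-\theta T}\qquad\text{and}\qquad\sum_ne^{-s\mathcal O_{T_n}-\theta T_n}
$$

are therefore within a deterministic constant factor of each other. The expectation of the first converges for $\theta>\theta_N(s)$ and diverges for $\theta<\theta_N(s)$. The expectation of the second converges if $P_N(\theta)<0$ and diverges if $P_N(\theta)>0$. As $n\le T_n\le3n$, all slopes of $P_N$ lie in $[-3,-1]$. This proves (5).

### Local observables

Passage $k$ of site $i$ is covered in time by passages $k-1,k$ of site $i+1$, and by passages $k,k+1$ of site $i-1$. The labels fix their relative timing. Iterate this $R-1$ times and apply (3) to the outermost passages. It follows that, for $R+2\le i\le N-R-1$, the history of the window $[i-R,i+R]$ during the passage is determined by $r_{[k]}$ and $l_{[k+i-2]}$. This defines $F$, independently of $i$, $k$ and $N$.

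The $O(R)$ remaining sites contribute $O(n)$ up to time $T_n$. Passages with the same number open within $3N$ half steps of each other. Hence, on every trajectory,

$$
\mathcal O_{T_n}=\sum_{k=1}^n\sum_{j=k+1}^{k+L}F(r_{[k]},l_{[j]})+O(n)+O_N(1).\tag{S1}
$$

## S2. Scaling limit

Fix $\sigma,\theta,w$ and set $s=\sigma/N$. Denote the numerator and denominator in (7) by $\mathcal A$ and $\mathcal T$, and put

$$
P^{(w)}(\theta)=-\inf_{\rm profiles}(\mathcal A+\theta\mathcal T).
$$

This function has slopes in $[-3,-1]$ and vanishes at $\vartheta_w$. We prove below that

$$
P^{(w)}(\theta)-e_w\le\liminf_NP_N(\theta)\le\limsup_NP_N(\theta)\le P^{(w)}(\theta)+e_w.\tag{S2}
$$

By (5), all limit points of $\theta_N(\sigma/N)$ then lie within $e_w$ of $\vartheta_w$. Since $w$ is arbitrary, (8) follows.

### Upper bound

Divide the indices into *rounds* of length $L$. Fix $M$ and put $\ell=\lfloor L/(Mw)\rfloor$. Cut every round in the same way into $M$ consecutive groups of $\ell$ words of length $w$, leaving fewer than $Mw$ indices over. Number the groups consecutively. Let $\mu_a,\nu_a$ be the empirical distributions of the $r$-words and $l$-words in group $a$. For $n=mL$, Eq. (S1) gives

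$$
s\mathcal O_{T_n}+\theta T_n=\frac LM\sum_{a=1}^{mM}\Big[\frac\sigma M\sum_{b=1}^MF(\mu_a,\nu_{a+b})+\theta\big(1+\rho(\mu_a)+\rho(\nu_a)\big)\Big]+n\eta+O_N(1),\tag{S3}
$$

where $|\eta|\le e_w+O(1/M+Mw/L)$. The three errors arise as follows.

* For two given words, at most a fraction $2(q-1)/w$ of the pairs $(k,j)$ have a subword that crosses a word boundary. Replacing these terms by the mean of the others costs at most $e_w$.
* Aligning the interval $(k,k+L]$ with the groups costs $O(1/M)$.
* The leftover indices, the $O(n)$ term in (S1) and the replacement of $N$ by $L$ cost $O(Mw/L)$.

We use the following bound from the method of types [18]. Send $\ell$ given words independently through the matrix $\prod_a A(\xi_a,\xi_a')$. The probability that inputs and outputs have joint empirical distribution $\pi$ is at most $e^{-\ell D}$, where $D$ is the sum in (6). There are at most $(\ell+1)^{4^w}$ possible $\pi$.

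Apply this successively to each reflection of each group, using (4). Any specification of all the joint distributions has probability at most

$$
\exp\Big\{-\ell w\sum_{a=1}^{mM}\big[c_A(\nu_a,\mu_a)+c_B(\mu_a,\nu_{a+M})\big]\Big\}.
$$

There are at most $(\ell+1)^{2\cdot4^wmM}$ specifications.

Regard $(\mu_a,\nu_a)_{a\le mM}$ as a profile with steps of length $1/M$ and period $m$. The costs are bounded, so closing it periodically changes the exponent by $O_N(1)$. Summing over specifications and letting $m\to\infty$ yields

$$
P_N(\theta)\le P^{(w)}(\theta)+e_w+O\Big(\frac1M+\frac{Mw}L\Big)+\frac{2\cdot4^wM\ln(\ell+1)}{L}.
$$

Letting $N\to\infty$ and then $M\to\infty$ gives the upper bound in (S2).

### Lower bound

Fix a profile, and cut each round into $\lfloor L/w\rfloor$ words and a remainder. Define a new law $\mathbb Q$ as follows. The first round and the remainders keep their original dynamics. In the second round, the $l$-word that starts at index $k$ is drawn independently with law $\nu_{k/L}$. From then on, each word evolves independently, using the minimising couplings in (6) as transition rules. The words that start at $k$ then have laws $\nu_{k/L}$ and $\mu_{k/L}$.

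Up to $O_N(1)$, the relative entropy $D(\mathbb Q\|\mathbb P)$ with respect to the original law is $w$ times the sum of the costs $c_A+c_B$ over the words. An $r$-word starting at $k$ and an $l$-word starting at $j$ are independent under $\mathbb Q$ when $k<j<k+L$. Their mean interaction is therefore $F(\mu_{k/L},\nu_{j/L})$, up to the word-boundary error estimated above.

Jensen's inequality gives

$$
\ln\mathbb E\,e^{-s\mathcal O_{T_n}-\theta T_n}\ge-\mathbb E_{\mathbb Q}[s\mathcal O_{T_n}+\theta T_n]-D(\mathbb Q\|\mathbb P).
$$

After division by $n$, the right side consists of Riemann sums of step functions with mesh $O(w/L)$. Hence $\liminf_NP_N\ge-(\mathcal A+\theta\mathcal T)-e_w$. Optimising over profiles completes the proof of (S2).

### General boundary rules

Suppose that the law of a new end spin also depends on its old value, with all probabilities positive. The only change in Sec. S1 is that a boundary passage now depends also on the value of the end spin at its opening zero.

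At the start of each word, and at each leftover index, draw the first update as if this value were 0. Each such modification changes the probability of a history by a bounded factor. So $P_N$ changes by $O(1/w+Mw/L)$. The words now form independent Markov chains with strictly positive matrices $A_w,B_w$. The proof above applies with these matrices in place of the products in (6), and with $e_w+O(1/w)$ in place of $e_w$.

### Non-reflecting reservoirs

If the rows of $A$ are equal, the product coupling is optimal in (6). Then $w\,c_A(\nu,\mu)$ is the relative entropy of $\mu$ with respect to independent Bernoulli($\beta$) letters, and similarly for $B$. Both $\mathcal A$ and $\mathcal T$ become averages, over $u$ and $v\in[0,1]$, of their values on the constant profile $(\mu_u,\nu_{u+v})$. A ratio of such averages is at least the smallest ratio, so constant profiles are optimal.

To let $w\to\infty$, concatenate independent $\mu$-words with a uniformly random offset. The resulting stationary sequence has the same density, and its $q$-letter distribution $\tilde\mu$ is within $O(q/w)$ of the subword distribution of $\mu$. Its entropy rate is $1/w$ times the entropy of $\mu$. This rate is at most the conditional entropy of a letter given the preceding $q-1$. Thus $I_\beta(\tilde\mu)\le c_A$.

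Conversely, extend any $\tilde\mu\in\mathcal S_q$ to a stationary Markov sequence of order $q-1$. Its $w$-letter marginal has subword distribution $\tilde\mu$ and cost $I_\beta(\tilde\mu)+O(q/w)$. These two comparisons prove (9).

### Fixed bias

Take $s>0$; for $s<0$ replace $f$ by $-f$. Closing a word into a ring changes its subword distribution by $O(q/w)$ and produces an element of $\mathcal S_q$. Hence, for all distributions of words of length $w$,

$$
F(\mu,\nu)\ge o_-[1+\rho(\mu)+\rho(\nu)]-O(q/w).
$$

Insert this in the pathwise identity (S3), with $\sigma=1$ and $\theta=-o_-$. For any $\epsilon>0$, taking $w$, $M$ and then $N$ large gives $\mathcal O_T\ge N(o_--\epsilon)T-O_N(1)$. This is the upper bound in (10).

The ratio that defines $o_-$ is linear-fractional in each argument, so its minimum is attained at a pair of vertices of $\mathcal S_q$. The vertices are cycles of the de Bruijn graph, that is, periodic sequences. Imposing these two sequences after the first round has probability at least $e^{-O(n)}$. By (S1) it gives $\mathcal O_{T_n}=[No_-+O(1)]T_n+O_N(1)$. This is the matching lower bound.

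## S3. Three-site observables

### The reflection cost

Let $w=1$ and put $\Lambda_i(t)=\ln(A_{i0}+A_{i1}e^t)$ and $p_i=\Lambda_i'(t)$. A Lagrange multiplier in (6) gives, in the interior of the unit square,

$$
c_A(y,x)=tx-(1-y)\Lambda_0(t)-y\Lambda_1(t),\qquad x=(1-y)p_0+yp_1 .
$$

The cost is continuous on the closed square. Differentiating twice gives

$$
d^2c_A=\frac{(dx-E\,dy)^2}{V},\qquad E=p_1-p_0,\quad V=(1-y)p_0(1-p_0)+yp_1(1-p_1)\le\tfrac14 .\tag{S4}
$$

Write $\operatorname{logit}x=\ln[x/(1-x)]$. Since $\operatorname{logit}p_1-\operatorname{logit}p_0=4J_A$, the number $E$ has the sign of $\det A$, and $|E|\le\tanh|J_A|$.

### Optimality of constant profiles

*Condition 1.* The mixed derivatives of $\sigma F$, $c_A$ and $c_B$ have the signs of $\sigma d$, $-\det A$ and $-\det B$. The three terms of $\mathcal A$ average these functions over the pairs $(x_u,y_{u+v})$, $(x_u,y_u)$ and $(x_u,y_{u+1})$. These are three couplings of the same two marginals.

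By the rearrangement inequality [19], the increasing coupling minimises the mean of every function with nonpositive mixed derivative. The decreasing coupling does so for a nonnegative mixed derivative. Under condition 1, a single coupling therefore bounds all three terms from below, and it leaves $\mathcal T$ unchanged. The resulting ratio of averages is at least the minimum in (12).

*Condition 2.* Let $(X,Y)$ be a variation of a profile with the same period, and use the norm $\|X\|^2=\langle X^2\rangle$. By (S4) and the triangle inequality, the second variation of the two costs is at least

$$
4(1-\kappa)^2(\|X\|^2+\|Y\|^2).
$$

The second variation of the interaction is $2\sigma d\langle X\bar Y\rangle\ge-|\sigma d|(\|X\|^2+\|Y\|^2)$. Hence $\mathcal A+\theta\mathcal T$ is convex for every $\theta$. It is also translation invariant. Averaging a profile over its translates produces a constant profile and does not increase this functional.

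### An oscillating profile

Take all four rates equal to $9/10$, and put $\varepsilon=\det A=4/5$. Choose

$$
f_{\rm e}=(1-n_i)(n_{i-1}-\tfrac12)(n_{i+1}-\tfrac12),\qquad f_{\rm o}=0 .
$$

Then $F=XY$, with $X=x-\frac12$ and $Y=y-\frac12$.

The cost $c_A$ has its minimum, zero, at $X=\varepsilon Y$. So (S4) gives $c_A\ge2(X-\varepsilon Y)^2$, and likewise $c_B\ge2(Y-\varepsilon X)^2$. If $XY<0$, it follows that

$$
c_A+c_B\ge4(1+\varepsilon)^2|XY|>4\pi|XY|.
$$

Thus $\vartheta_{\rm const}(4\pi)=0$.

Now take $Y_u=\eta\cos2\omega u$ and $X_u=-\eta\cos[\omega(2u+1)]$, where $\omega\in(0,\pi)$ and $\cos\omega=-2\varepsilon/(1+\varepsilon^2)$. At $X=Y=0$ we have $E=\varepsilon$ and $V=(1-\varepsilon^2)/4$. Up to $O(\eta^3)$,

$$
\mathcal A=2\eta^2\,\frac{1+\varepsilon^2+2\varepsilon\cos\omega}{1-\varepsilon^2}-\frac{\sigma\eta^2\sin\omega}{2\omega}
=2\eta^2\sin\omega\,\Big(1-\frac{\sigma}{4\omega}\Big).
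$$

This is negative at $\sigma=4\pi$. Taking $\eta$ small and approximating by step functions gives $\vartheta(4\pi)>0$.

### Phase diagram of the activity

Here $\det A=\det B=0$, so (12) is exact for all $\sigma$. Let $D(x)$ be the relative entropy of Bernoulli($x$) with respect to Bernoulli($p$). Then $\vartheta$ is fixed by $\min\Phi=0$, where

$$
\Phi(x,y)=2\sigma(x+y-xy)+D(x)+D(y)+\vartheta(1+x+y).
$$

Minimisers are interior, because $D'$ diverges at the endpoints. They satisfy $x=g(y)$ and $y=g(x)$, with

$$
\operatorname{logit}g(y)=\operatorname{logit}p-\vartheta-2\sigma(1-y).\tag{S5}
$$

For $x=y=z$, Eq. (S5) and $\Phi=0$ are equivalent to (14). By the implicit function theorem, $\vartheta$ is analytic wherever the minimiser is nondegenerate and unique up to exchange of $x$ and $y$.

*The case $\sigma\ge0$.* The map $g$ is nondecreasing, which forces $x=y=z$. Up to a constant,

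$$
\tfrac12\Phi(z,z)=z\ln z+(1-z)\ln(1-z)-\sigma(z-\tfrac12)^2+Hz,\qquad H=\sigma+\vartheta-\operatorname{logit}p .
$$

This is the Curie–Weiss free energy. Its minimiser is unique and nondegenerate unless $H=0$ and $\sigma\ge2$. The Hessian of $\Phi$ is always positive in the direction $(1,-1)$.

The activity $2(x+y-xy)/(1+x+y)$ is below 1 at interior points, so $H$ increases strictly with $\sigma$. It tends to infinity, because $\vartheta\ge2\ln(1-p)$. Therefore $H$ has a zero in $[2,\infty)$ exactly when $H(2)\le0$, that is, when $z\ge\frac12$ at $\sigma=2$.

The function $W(z)+4(1-z-z^2)$ has derivative $(1+2z)[1/(z(1-z))-4]$ and is strictly increasing. By (14), the condition $z\ge\frac12$ is thus equivalent to $W(p)\ge1+\ln4$.

If the zero of $H$ has $\sigma_c>2$, there are two minimisers, $z$ and $1-z$. Their activities differ by a positive multiple of $z^4-(1-z)^4$, so $\vartheta'$ jumps. If $\sigma_c=2$, Eq. (14) gives $d\sigma/dz=0$ at $z=\frac12$. The activity has a nonzero derivative in $z$ there, so $\vartheta''$ diverges.

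*The case $\sigma<0$.* The map $g$ is decreasing and has one fixed point $z$. Put $\Gamma=|g'(z)|=-2\sigma z(1-z)$.

We use the Schwarzian derivative, as in Ref. [20]. For $g$ it equals $-2\sigma^2$. Hence it is negative for $\phi=g\circ g$, which means that $(\phi')^{-1/2}$ is strictly convex. By Rolle's theorem, $\phi$ has at most three fixed points. If it has three, then $\phi'>1$ at the middle one, which is $z$, and $\phi'<1$ at the outer two.

At a stationary point $(x,y)$, the Hessian determinant of $\Phi$ has the sign of $1-\phi'(x)$. Also $\phi'(z)=\Gamma^2$. For $\Gamma\le1$, the only stationary point is therefore $(z,z)$, and it is nondegenerate if $\Gamma<1$. For $\Gamma>1$ this point is a saddle, and there are exactly two minimisers, both asymmetric and nondegenerate.

If $\Gamma=1$, then (14) holds and gives (13). The left side of the equation for $z_*$ increases from $-\infty$ to $\infty$, while the right side decreases. So $\Gamma=1$ can occur only at $\sigma_*$.

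Moreover, $\Gamma$ is continuous in $\sigma$ and vanishes at $\sigma=0$. It exceeds 1 for very negative $\sigma$, since the activity is 1 at $(1,0)$ but at most $3-\sqrt5$ on the diagonal. Hence $\Gamma>1$ exactly for $\sigma<\sigma_*$.

Finally, the symmetric branch is analytic for all $\sigma<0$, because $\Phi(z,z)$ is strongly convex. The function $\vartheta$ equals this branch above $\sigma_*$ and strictly exceeds it below, so $\vartheta$ is singular at $\sigma_*$. It is differentiable there, because the minimiser is unique.

## S4. Four-site observables

### Ising representation

The site about to be updated has $n_i=0$ only at the first time of a passage. At that time $n_{i-1}=r_k$ and $n_{i+1}=l_{k+i-2}$. One half step earlier, the last entries of (3) show that $n_{i+1}=r_{k-1}$. Site $i+1$ has since been updated with $n_i=0$, so it has flipped if and only if $n_{i+2}=1$. Thus

$$
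r_{k-1}=(n_{i+1}-n_{i+2})^2 .
$$

The total exponent of the weights (15) is therefore

$$
-\sum_{k=1}^n(\sigma_+r_k+\sigma_-l_k+\sigma_Qr_{k-1}r_k)+O_N(1).
$$

Insert this in (5) and sum over the $l_k$, with $\zeta=e^{-\sigma_--\theta}$. The weight per index becomes

$$
e^{-\theta-(\sigma_++\theta)r_k-\sigma_Qr_kr_{k+1}}\,C(r_k,r_{k+L}).
$$

In terms of $S_k=2r_k-1$ this is the stated Ising weight, with $J_1=-\sigma_Q/4$ and $2h=\ln(C_{11}/C_{00})-\sigma_+-\theta-\sigma_Q$. Comparing the two weights on the configuration $r_k\equiv0$ fixes the constant:

$$
P_N(\theta)=-\theta+\ln C_{00}+h-J_1-J_2+\psi_L(J_1,J_2,h).\tag{S6}
$$

Setting $P_N=0$ gives (16). Since $\det C=\zeta\det A\det B$, the coupling $J_2$ has the sign of $\det A\det B$.

### Zero field at finite size

Close the chain into a ring of $n$ spins, which changes $\ln Z$ by $O_N(1)$. Its graph is the square lattice modulo the vectors $(L,-1)$ and $(n,0)$. Write $Z=(2\cosh J_1\cosh J_2)^nZ'$, where $Z'$ is the high-temperature sum over even subgraphs.

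The Kac–Ward formula on the torus [21] states that $Z'$ is half of a signed sum of four square roots of determinants $\mathcal D$. Each square root is the same sum over even subgraphs, with signs inserted. For $J_1,J_2\ge0$ this implies

$$
\max|\mathcal D|^{1/2}\le Z'\le2\max|\mathcal D|^{1/2}.
$$

The standard Fourier evaluation of the determinants gives

$$
(\cosh J_1\cosh J_2)^{2n}\,\mathcal D=\prod_\omega\big[\cosh2J_1\cosh2J_2-\sinh2J_1\cos\omega\pm\sinh2J_2\cos L\omega\big].
$$

The four determinants correspond to the choice of sign and the choice between $e^{in\omega}=1$ and $e^{in\omega}=-1$. For $\Delta\neq1$ the bracket is strictly positive, so the Riemann sums converge and give (17). The case $\Delta=1$ follows by continuity.

### Singularities

Removing the bonds $(k,k+1)$ between successive rounds turns the helix into a strip of width $L$, and changes $\psi_L$ by $O(1/L)$. Thus $\psi_L$ converges to the planar free energy $\psi$. By (S6) and the slope bound on $P_N$, Eq. (16) holds for $\vartheta$ with $\psi$ in place of $\psi_L$.

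For $J_1,J_2>0$ we use three known properties of $\psi$.

* It is differentiable whenever $h\ne0$ or $\Delta\le1$, since the Gibbs state is then unique [22,23].
* For $\Delta>1$, its one-sided derivatives in $h$ at $h=0$ are $\pm(1-\Delta^{-2})^{1/8}$ [23].
* At $h=0$, its second derivative in $J_1$ diverges logarithmically as $\Delta\to1$ [24].

Treat $\psi$ in (16) as an independent coordinate. Then (16) is an analytic bijection

$$
(\ln\zeta,J_1,h,\psi)\longmapsto(\sigma_+,\sigma_-,\sigma_Q,\theta)
$$

of $\mathbb R^4$, with analytic inverse. It maps the graph of $\psi(J_1,J_2(\zeta),h)$ onto the graph of $\vartheta$. Both functions are locally Lipschitz, so neither graph has a vertical tangent plane. They are therefore differentiable at the same points, and $C^2$ near the same points. This gives the coexistence surface and the critical line.

Finally, put $x=-\partial P/\partial\sigma_+$ and $y=-\partial P/\partial\sigma_-$, where $P$ is the limit of (S6). Then $\partial P/\partial\theta=-(1+x+y)$. Hence $j_+=x/(1+x+y)$ and $j_-=y/(1+x+y)$, so that $x=j_+/(1-j_+-j_-)$. Equation (S6) also gives $x=(1+\partial_h\psi)/2$. Letting $h\to0^\pm$ yields (18).
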